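# Sublinear Hierarchical Clustering via Cut Fingerprints

Claude

*Autonomous unpublished manuscript*

## Abstract

Agarwal, Khanna, Li and Patil showed that Dasgupta's hierarchical clustering objective can be approximated with $\tilde O(n^{4/3})$ degree and neighbour queries, and with fewer on dense graphs. Their proof uses an embedded expander, edge-disjoint paths, effective resistances and spectral sparsification. We give a short proof of their theorem in which the sampling analysis uses only the scalar Chernoff bound. The key observation is that, on the vertices of large degree, a set with a small cut is the neighbourhood of a few vertices, up to a few exceptions. The query bound holds at every density, and its dependence on the accuracy improves from $\varepsilon^{-3}$ to $\varepsilon^{-2}$. We also give a short proof of their nearly matching lower bound for graphs with between $n$ and $n^{3/2}$ edges.

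## 1 Introduction

A hierarchical clustering, or *hierarchy*, of a similarity graph $G=(V,E,w)$ is a rooted tree $\mathcal T$ with leaf set $V$. Dasgupta [Das16] proposed to minimize

$$\mathrm{cost}_G(\mathcal T)=\sum_{uv\in E}w_{uv}\,|\mathcal T_{uv}|,$$

where $\mathcal T_{uv}$ is the set of leaves below the least common ancestor of $u$ and $v$.

Agarwal, Khanna, Li and Patil [AKLP22] studied this problem when $G$ is too large to read. Their main theorem (Theorem 2 there) says that, in the query model, a sublinear sample of the edges supports any offline approximation algorithm at the loss of a factor $1+\varepsilon$. It is proved by spectrally sparsifying the union of $G$ and an expander. This leads to the question we address:

*Can the sample be analyzed directly, by a union bound over cuts?*

We show that it can. Table 1 compares the two proofs.

| Step | [AKLP22] | This paper |
|---|---|---|
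| From cuts to hierarchies | Telescoping identity and induction | A sum over levels (Lemma 1) |
| Lower bound on the cost | Rearranging edges into cliques | The $j$-th neighbour costs at least $j$ (Lemma 2) |
| Sparsification | Expander routing [Fri01], resistance sampling [SS11] | Fingerprints (Lemma 3), scalar Chernoff bound |

**Table 1.** The three steps of the main theorem.

### 1.1 Overview of Algorithmic Results

Throughout, $n$ and $m$ count vertices and edges, and $\phi$ is the approximation ratio of an arbitrary offline algorithm.

**Result 1.** *A $(1+\varepsilon)\phi$-approximate hierarchy of an unweighted graph can be found with high probability using $O(\varepsilon^{-2}(n+n^4/m^2)\log^3 n)$ queries.*

Reading the whole graph when $m<n^{4/3}$ gives the worst-case bound $\tilde O(n^{4/3})$. Theorem 1 is the full statement, including running time.

The algorithm samples $k$ random edges at each vertex. An edge whose smaller endpoint degree is about $D$ then receives weight about $D/k$. A union bound over all $2^n$ cuts is too expensive for such heavy samples. However, these edges see a set $S$ only through its vertices of degree at least $D$. We show that this part of $S$ is determined by a *fingerprint* of $\tilde O((|S|+w_G(S))/D)$ vertices, where $w_G(S)$ is the size of the cut. The error of a union bound over fingerprints is the weight of a sample times the fingerprint length, up to factors of $\log n$ and $1/\varepsilon$. The degree $D$ cancels in this product.

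### 1.2 Overview of Lower Bounds

**Result 2.** *For $m=\Theta(n^{1+\gamma})$ with $0<\gamma<1/2$, every $\mathrm{polylog}(n)$-approximation needs $\min\{m,n^4/m^2\}/\mathrm{polylog}(n)$ queries.*

This implies Theorem 10 of [AKLP22]. The proof shows that an algorithm with few queries almost always outputs a tree from a small fixed family, and that each fixed tree is very unlikely to be good. We do not revisit their $\Omega(n)$ query bounds or their MPC lower bound.

### 1.3 Related Work

The plan of combining additive cut approximation with a lower bound on the optimum is due to [AKLP22]. Sampling by degrees to obtain additive error goes back to Lee [Lee14], who also uses expanders and effective resistances. Our sampler is a minor variant of theirs, and our contribution is its analysis. Our hard instance adapts the hidden matching of [AKLP22] and the edge switches of [Lee14].

The level decomposition in Lemma 1 is due to Charikar and Chatziafratis [CC17]. Lemma 2 is close to their spreading constraint, and our analysis of recursive cutting follows their charging argument. Approximating a set by the neighbourhood of a small random subset is an idea from Sapozhenko's graph container method [Sap87]. Combining cut counting with Chernoff bounds is due to Karger [Kar99], and Fung et al. [FHHP11] do so separately for classes of edges.

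The connectivity of samples with $k$ edges per vertex is studied in [HKTZZ19, CC26]. Those results bound the number of edges between components of the sample, whereas we need to estimate every cut. Assadi et al. [ACLMW22] obtained streaming algorithms for Dasgupta's objective independently of [AKLP22].

**Organization.** Section 2 collects preliminaries. Sections 3 and 4 prove the main theorem. Section 5 treats the streaming and MPC algorithms, Section 6 proves the lower bound, and Section 7 concludes.

## 2 Notation and Preliminaries

Graphs are simple and $n\ge3$. We write $d_v$ for the degree of $v$, $N(A)$ for the set of vertices with a neighbour in $A$, and $w_G(S)$ for the weight of the edges leaving $S$. The symbol $\triangle$ denotes symmetric difference, and $\tilde O$ hides powers of $\log n$. High probability means $1-1/\mathrm{poly}(n)$.

A *degree query* returns $d_v$, and a *neighbour query* returns the $i$-th neighbour of $v$. A *cluster* is the set of leaves below a node. Refining a hierarchy never increases its cost, so we take hierarchies to be binary.

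**Fact 1 (Chernoff bound).** *Let $X$ be a sum of independent variables with values in $[0,\beta]$, and let $\mu=\mathbb EX$. For $0<\eta\le1$ and $\lambda>0$,*

$$\Pr\big[\,|X-\mu|>\eta\mu+\beta\lambda/\eta\,\big]\le 2e^{-\lambda}.$$

*Proof.* Scale so that $\beta=1$. For $|\theta|\le1$ we have $\mathbb Ee^{\theta X}\le e^{(e^\theta-1)\mu}\le e^{(\theta+\theta^2)\mu}$. Apply Markov's inequality with $\theta=\pm\eta$. ∎

**Fact 2.** *For every hierarchy $\mathcal T$ and every $A\subseteq V$ with $|A|\ge2$, some cluster $C$ has $|A|/3<|C\cap A|\le2|A|/3$, and every edge $e$ leaving $C$ has $|\mathcal T_e|>2|A|/3$.*

*Proof.* Walk down from the root, always into the child containing more of $A$. Stop at the first cluster $C$ with $|C\cap A|\le 2|A|/3$. Its parent contains more than $2|A|/3$ vertices of $A$, which gives both claims. ∎

For the running time only, we quote the same offline routine as [AKLP22]. It is Sherman's balanced separator algorithm [She09, Theorem 1.1], run with the maximum flow algorithm of [CKLPPS22].

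**Fact 3.** *There is a constant $\rho>0$ such that the following holds for each fixed $\tau\in(0,1/2)$. Consider an explicitly given graph with $2\le n'\le n$ vertices and $m'$ edges, whose positive weights are within a factor $\mathrm{poly}(n)$ of each other. In time $\tilde O(m'+n'^{\,1+\tau})$ one can find, with high probability, a cut with at least $\rho n'$ vertices on each side. Its weight is at most $\psi=O(\sqrt{\tau^{-1}\log n})$ times that of any cut with at least $n'/3$ vertices on each side.*

## 3 Hierarchical Clustering using Additive Cut Approximation

**Definition 1.** A weighted graph $H$ on $V$ is an *$(\varepsilon,\delta)$-approximation* of $G$ if

$$|w_H(S)-w_G(S)|\le\varepsilon\big(w_G(S)+\delta|S|\big)\qquad\text{for all }S\subseteq V.$$

Unlike the sparsifiers of [AKLP22], this definition allows additive error in both directions. That is enough for clustering.

**Lemma 1.** *If $H$ is an $(\varepsilon,\delta)$-approximation of $G$, then every hierarchy $\mathcal T$ satisfies*

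$$|\mathrm{cost}_H(\mathcal T)-\mathrm{cost}_G(\mathcal T)|\le\varepsilon\big(\mathrm{cost}_G(\mathcal T)+\delta n^2/2\big).$$

*Proof.* For $0\le t<n$, let $P_t$ be the partition of $V$ into maximal clusters of size at most $\max\{t,1\}$. It separates distinct vertices $u,v$ exactly when $t<|\mathcal T_{uv}|$. Hence every weighted graph $F$ on $V$ satisfies

$$\mathrm{cost}_F(\mathcal T)=\frac12\sum_{t=0}^{n-1}\sum_{S\in P_t}w_F(S).$$

Apply Definition 1 to each term, and use $\sum_{S\in P_t}|S|=n$. ∎

**Lemma 2.** *Every hierarchy $\mathcal T$ of an unweighted graph $G$ has $\mathrm{cost}_G(\mathcal T)\ge m^2/n$.*

*Proof.* List the neighbours $v_1,v_2,\dots$ of $u$ in nondecreasing order of $|\mathcal T_{uv_j}|$. The clusters containing $u$ are nested, so $\mathcal T_{uv_j}$ contains $v_1,\dots,v_j$. By this and Cauchy–Schwarz,

$$\mathrm{cost}_G(\mathcal T)\ge\frac12\sum_u\sum_{j=1}^{d_u}j\ge\frac14\sum_ud_u^2\ge\frac{m^2}{n}.\qquad∎$$

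## 4 Sublinear Time Algorithms in the Query Model

**Theorem 1.** *Let $G$ be an unweighted graph with $m=\alpha n^{4/3}$ edges, let $0<\varepsilon\le1/2$, and put*

$$f(n,\alpha,\varepsilon)=\begin{cases}O(n+\alpha n^{4/3})&\alpha<1,\\ O\big(\varepsilon^{-2}(\alpha^{-2}n^{4/3}+n)\log^3n\big)&\alpha\ge1.\end{cases}$$

*With high probability, one can find:*

*(a) a $(1+\varepsilon)\phi$-approximate hierarchy using $f(n,\alpha,\varepsilon)$ queries, given a $\phi$-approximation oracle;*

*(b) an $O(\sqrt{\tau^{-1}\log n})$-approximate hierarchy using $\tilde O(f(n,\alpha,\varepsilon)+n^{1+\tau})$ time and queries, for any fixed $\tau\in(0,1/2)$.*

Theorem 2 of [AKLP22] has $\tilde O(\varepsilon^{-3}(\alpha^{-2}n^{4/3}+n))$ in the second case. In the first case it leaves implicit the $n$ degree queries, which their introduction counts.

*Proof.* We use Theorem 2 below, which builds an $(\varepsilon,\delta)$-approximation with $O(\varepsilon^{-2}\delta^{-1}n\log^3n)$ queries.

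Query all degrees to learn $m$. If $\alpha<1$, read the graph and set $H=G$. Otherwise let $H$ be an $(\varepsilon/6,\delta)$-approximation with $\delta=\min\{1,m^2/n^3\}$. Since $n/\delta\le n+n^4/m^2=n+\alpha^{-2}n^{4/3}$, this takes $f(n,\alpha,\varepsilon)$ queries. Lemma 2 gives $\delta n^2\le\mathrm{cost}_G(\mathcal T)$, so Lemma 1 gives

$$|\mathrm{cost}_H(\mathcal T)-\mathrm{cost}_G(\mathcal T)|\le\frac\varepsilon3\,\mathrm{cost}_G(\mathcal T)\qquad\text{for every }\mathcal T.\tag{1}$$

(a) Run the oracle on $H$. By (1), its output has ratio at most $\phi\,\frac{1+\varepsilon/3}{1-\varepsilon/3}\le(1+\varepsilon)\phi$ in $G$.

(b) Build $H$ with $\varepsilon=1/2$, and form a hierarchy $\mathcal T$ by cutting $H$ recursively with Fact 3. The depth is $O(\log n)$ and the subgraphs at each depth are disjoint. The time is therefore $\tilde O(|E(H)|+n^{1+\tau})$, as required.

Let $\mathcal T^*$ be optimal for $H$, and let $A$ be a non-singleton cluster of $\mathcal T$. By Fact 2, $H[A]$ has a cut with at least $|A|/3$ vertices on each side, all of whose edges satisfy $|\mathcal T^*_e|>2|A|/3$. The cut we make in $A$ weighs at most $\psi$ times as much, and each of its edges pays $|A|$. Hence

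$$\mathrm{cost}_H(\mathcal T)\le\psi\sum_{e\in E(H)}w_H(e)\sum_{\substack{A\supseteq e\\ |A|<\frac32|\mathcal T^*_e|}}|A|\le\frac{3\psi}{2\rho}\,\mathrm{cost}_H(\mathcal T^*).$$

The last step holds because the sizes of the clusters containing $e$ decrease geometrically, with ratio at most $1-\rho$. By (1), $\mathcal T$ is $O(\psi)$-approximate for $G$. ∎

### 4.1 A Sublinear Time Cut Approximation Algorithm for Unweighted Graphs

**Theorem 2.** *Let $G$ be unweighted, let $\varepsilon,\delta\in(0,1]$, and put $k=\lceil800\,\varepsilon^{-2}\delta^{-1}\ln^3n\rceil$. Algorithm 1 makes at most $n+nk$ queries, runs in time $\tilde O(nk)$, and returns an $(\varepsilon,\delta)$-approximation of $G$ with probability at least $1-n^{-3}$.*

> **Algorithm 1.**
> 1. Query all degrees and order the vertices by nondecreasing degree. Let $H$ be empty.
> 2. For each non-isolated vertex $u$, repeat $k$ times independently: draw a uniformly random neighbour $v$, and if $u$ precedes $v$, add $d_u/k$ to the weight of $uv$ in $H$.

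Each edge of $G$ has expected weight $1$ in $H$. The following lemma supplies the short descriptions over which we take the union bound.

**Lemma 3 (Fingerprints).** *Let $1\le D\le n$ and $U_D=\{v:d_v\ge D\}$. For every $S\subseteq V$ there are $A,B\subseteq V$ such that $N(A)\triangle B$ agrees with $S$ on $U_D$, and*

$$|A|+|B|\le\frac{4\ln n}{D}\big(|S|+w_G(S)\big).$$

*Proof.* Let $p=2\ln n/D$. Put each vertex of $S$ into $A$ independently with probability $\min\{p,1\}$. Let $B=(N(A)\triangle S)\cap U_D$, so that $N(A)\triangle B$ agrees with $S$ on $U_D$.

Let $c_v$ be the number of neighbours of $v$ across the cut $(S,V\setminus S)$. For $v\in U_D$ there are three cases.

- If $v\notin S$, then $v\in B$ only if one of its $c_v$ neighbours in $S$ is picked. So $\Pr[v\in B]\le pc_v$.
- If $v\in S$ and $c_v\ge D/2$, then $\Pr[v\in B]\le1\le pc_v$.
- If $v\in S$ and $c_v<D/2$, then $v$ has more than $D/2$ neighbours in $S$, and $v\in B$ only if none is picked. So $\Pr[v\in B]\le e^{-pD/2}=1/n\le p$.

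Since $\sum_vc_v=2w_G(S)$, we get $\mathbb E|B|\le2p\,w_G(S)+p|S|$. Also $\mathbb E|A|\le p|S|$. Some outcome therefore has $|A|+|B|\le2p(|S|+w_G(S))$. ∎

*Proof of Theorem 2.* The query and time bounds are immediate.

For each power of two $D\le n$, let $G_D$ and $H_D$ consist of the edges of $G$ and $H$ whose earlier endpoint has degree in $[D,2D)$. There are at most $3\ln n$ such classes, and every edge of class $D$ has both endpoints in $U_D$.

For a fixed set $R$, the weight $w_{H_D}(R)$ is a sum of independent variables in $[0,2D/k]$, one for each draw. Its mean is $w_{G_D}(R)$. Take $R=N(A)\triangle B$ for a pair $(A,B)$ with $|A|+|B|=s$. By Fact 1 with $\eta=\varepsilon/2$ and $\lambda=8s\ln n$,

$$|w_{H_D}(R)-w_{G_D}(R)|\le\frac\varepsilon2\,w_{G_D}(R)+\frac{32\,Ds\ln n}{\varepsilon k}\tag{2}$$

fails with probability at most $2n^{-8s}$. For $s=0$ it never fails, as $R=\emptyset$. There are $\binom{2n}{s}\le n^{2s}$ pairs of size $s$, and at most $n$ values of $D$. So (2) holds for all $D,A,B$, except with probability at most $2n\sum_{s\ge1}n^{-6s}\le n^{-3}$.

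Assume it does, and let $S$ be any set. For each $D$, take $(A,B)$ from Lemma 3. The sets $S$ and $R=N(A)\triangle B$ agree on $U_D$, so they cut the same edges of $G_D$ and of $H_D$. Substituting the bound on $s$ into (2) gives

$$|w_{H_D}(S)-w_{G_D}(S)|\le\frac\varepsilon2\,w_{G_D}(S)+\frac{128\ln^2n}{\varepsilon k}\big(|S|+w_G(S)\big).$$

Summing over $D$ and using the value of $k$,

$$|w_H(S)-w_G(S)|\le\frac\varepsilon2\,w_G(S)+\frac{\varepsilon\delta}2\big(|S|+w_G(S)\big)\le\varepsilon\big(w_G(S)+\delta|S|\big).\qquad∎$$

This completes the proof of Theorem 1. The algorithm never computes a fingerprint.

### 4.2 Extension to Weighted Graphs

In the weighted model of [AKLP22], weights lie in $[1,W]$, adjacency lists are sorted by weight, and a neighbour query also returns the weight.

**Theorem 3.** *Split the edges into the weight classes $[(1+\varepsilon)^{i-1},(1+\varepsilon)^i)$ that meet $[1,W]$, and let class $i$ have $\alpha_in^{4/3}$ edges. Then Theorem 1(a) holds with $\tilde O\big(\sum_if(n,\alpha_i,\varepsilon)\big)$ in place of $f$. So does Theorem 1(b) when $W\le\mathrm{poly}(n)$.*

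*Proof.* Binary search in each adjacency list gives query access to a class at a cost of $O(n\log n)$. Fix a class and scale its weights into $[1,2]$. Treat it as in Theorem 1, with degrees counted inside the class, with $k$ doubled, and with a draw adding $w_{uv}d_u/k$.

The summands in the proof of Theorem 2 still lie in the same range. Lemmas 2 and 3 remain true, since weights above $1$ only increase $\mathrm{cost}_G(\mathcal T)$ and $w_G(S)$. So (1) holds for the class with probability at least $1-n^{-3}$.

At most $n^2$ classes are nonempty, and the cost is linear in the weights. Undoing the scalings and adding the samples therefore gives (1) for $G$ with probability at least $1-1/n$. Finish as in Theorem 1. ∎

## 5 Sublinear Space and Communication Algorithms

Ahn, Guha and McGregor [AGM12] give linear sketches of $\tilde O(\varepsilon^{-2})$ bits per vertex. From these one recovers, with high probability, an $(\varepsilon,0)$-approximation of any graph with polynomially bounded weights. The streaming algorithm of [AKLP22], their two-round MPC algorithm, and their one-round MPC algorithm for $m<n^{5/3}$ all just collect these sketches. Lemma 1 proves their approximation guarantees.

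The remaining case is one round with $m\ge n^{5/3}$. Here a union bound over hierarchies suffices.

**Proposition 1.** *Keep each edge of an unweighted graph independently with probability $p=\min\{1,20n^3\ln n/(\varepsilon m)^2\}$, and give it weight $1/p$. With high probability, the cost of every hierarchy is preserved within a factor $1\pm\varepsilon$.*

*Proof.* Assume $p<1$. The sampled cost of a fixed $\mathcal T$ is a sum of independent variables in $[0,n/p]$ with mean $\mathrm{cost}_G(\mathcal T)$. Apply Fact 1 with $\eta=\varepsilon/2$ and $\lambda=5n\ln n$. The additive term is $\varepsilon m^2/(2n)$, which is at most $\frac\varepsilon2\mathrm{cost}_G(\mathcal T)$ by Lemma 2. A hierarchy is specified by the parent pointers of its $2n-1$ nodes, so there are at most $(2n)^{2n}\le n^{4n}$ hierarchies. The failure probability is at most $2n^{-n}$. ∎

For $m\ge n^{5/3}$ the sample has $\tilde O(\varepsilon^{-2}n^{4/3})$ edges with high probability. The machines can therefore send it to the coordinator in one round with that much memory.

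## 6 Query Lower Bounds for $\tilde O(1)$-approximation

The bound in this section also allows *pair queries*, which ask whether two vertices are adjacent.

**Theorem 4.** *Fix $\gamma\in(0,1/2)$ and let $1\le K\le\mathrm{polylog}(n)$. Suppose a randomized algorithm finds a $K$-approximate hierarchy with probability $\Omega(1)$ on every unweighted graph with $m=\Theta(n^{1+\gamma})$ edges. Then it needs $\Omega(\min\{m,n^4/(Km^2)\}/\log^2n)$ queries.*

**The hard distribution.** Let $d=\Theta(n^\gamma)$ be a power of two. We may assume $n=4dM$ for an integer $M$, since padding with isolated vertices handles other values. Let $t\ge1$ be the least power of two with $t\ge240Kd^3/n$. For large $n$ we have $t\le d/2$. Partition $[d]^2$ into $r=d^2/t$ *bundles* of size $t$.

There are $M$ red blocks and $M$ blue blocks. Block $i$ has vertices $x_{i,a}$ and $y_{i,b}$ for $a,b\in[d]$. Match red blocks to blue blocks by a uniformly random bijection $\sigma$. Give each matched pair an independent, uniformly random bundle as its *key*.

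If block $i$ has partner $i'$, join $x_{i,a}$ to $y_{i',b}$ when $(a,b)$ is in the key, and to $y_{i,b}$ otherwise. This edge has position $b$ in the list of $x_{i,a}$, and position $a$ in the list of its other endpoint.

The graph is $d$-regular, so $m=nd/2$. Each matched pair spans a component on $4d$ vertices, so the optimum is at most $4dm=2nd^2$. Each component is $t$-edge-connected, because its blocks are copies of $K_{d,d}$ missing $t\le d/2$ edges, and $2t$ edges join them.

Call $S$ *good* if $n/3\le|S|\le2n/3$ and $S$ splits at most $M/20$ components. For each hierarchy $\mathcal T$, fix a cluster $C(\mathcal T)$ as in Fact 2 with $A=V$. If $C(\mathcal T)$ is not good, then

$$\mathrm{cost}_G(\mathcal T)>\frac{2n}3\cdot\frac{tM}{20}=\frac{n^2t}{120d}\ge K\cdot2nd^2,$$

and $\mathcal T$ is not $K$-approximate.

**Claim 1.** *A fixed set $S$ is good with probability at most $2^{-M/5}$.*

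*Proof.* Let $I$ and $J$ be the sets of red and blue blocks $i$ with $x_{i,1}\in S$. If $S$ is good, then $|\sigma(I)\triangle J|\le M/20$. Moreover $|I|$ is within $M/20$ of $|S|/(4d)$, so $M/4\le|I|\le3M/4$. The set $\sigma(I)$ is uniform among $\binom M{|I|}\ge2^{M/2}$ sets. At most $(20e)^{M/20}\le2^{0.3M}$ of these are within distance $M/20$ of $J$. ∎

**Analysis of deterministic algorithms.** Degree queries reveal nothing. A pair query about $x_{i,a}$ and $y_{j,b}$ is answered by the $b$-th neighbour of $x_{i,a}$, and all other pair queries are negative. So we consider only neighbour queries. Each one tests whether a given bundle is the key of a given block. Call the first successful test in a matched pair a *discovery*.

**Claim 2.** *An algorithm with $Q$ queries makes at most $4Q/r$ discoveries in expectation.*

*Proof.* Condition on $\sigma$. At most $2Q/r$ pairs are tested $r/2$ or more times. Given the history, the key of an undiscovered pair is uniform over its untested bundles. So a test preceded by fewer than $r/2$ tests of the same pair is a discovery with probability at most $2/r$. These two kinds of discovery each contribute at most $2Q/r$. ∎

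*Proof of Theorem 4.* By averaging over the random bits, it suffices to consider a deterministic algorithm on the hard distribution. Suppose it makes $Q\le Mr/\log^2n$ queries. By Claim 2 and Markov's inequality, with probability $1-o(1)$ it makes at most $h=M/\log^{3/2}n$ discoveries.

Record each discovery by its time and the partner block it reveals. This list determines the whole run. Indeed, a discovery reveals the key and the partner, which determine all later answers in that pair. Every other query returns the prescribed neighbour inside its own block.

There are at most $(2QM+1)^h=2^{o(M)}$ lists of length at most $h$. So with probability $1-o(1)$, the output lies in a fixed family of $2^{o(M)}$ hierarchies. By Claim 1, the probability that $C(\mathcal T)$ is good for some $\mathcal T$ in this family is at most $2^{o(M)-M/5}$. The algorithm therefore succeeds with probability $o(1)$. Finally,

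$$Mr=\frac{nd}{4t}=\Theta\Big(\min\Big\{m,\frac{n^4}{Km^2}\Big\}\Big).\qquad∎$$

## 7 Conclusions and Future Directions

The query bound of [AKLP22] follows from two short facts about hierarchies, one encoding lemma and the scalar Chernoff bound. Our sampler draws $O(\varepsilon^{-2}\delta^{-1}\log^3n)$ edges per vertex. For constant $\varepsilon$, this is one logarithmic factor more than the spectral analysis needs. It would be interesting to remove that factor by elementary means, and to determine the optimal dependence on $\varepsilon$.
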